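\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{The $d$-cluster theorem directly from Erd\H{o}s-Ko-Rado}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $2 \le d \le k$ and $n \ge dk/(d-1)$. Settling a conjecture of Mubayi, Currier proved that a family of $k$-subsets of $[n]$ has at most $\binom{n-1}{k-1}$ members if any $d$ of them whose union has size at most $2k$ share an element. We deduce this theorem from the Erd\H{o}s-Ko-Rado theorem by one union bound and one double count. The argument covers all admissible parameters at once and uses no induction on $d$. We also recover the extremal families and Currier's weighted strengthening, which we extend from $n \ge 2k$ to $n \ge dk/(d-1)$.
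\end{abstract}

\section{Introduction}

Write $[n] := \{1,\dots,n\}$, and let $\binom{X}{k}$ be the collection of $k$-subsets of $X$. A family is \emph{intersecting} if no two of its members are disjoint. The \emph{full star} with center $x$ consists of the $\binom{n-1}{k-1}$ sets in $\binom{[n]}{k}$ that contain $x$. The only outside result used in our proofs is the Erd\H{o}s-Ko-Rado (EKR) theorem, in the following standard form.

\begin{theorem}[\cite{ekr,hm}]\label{ekr}
Let $k \ge 1$ and $n \ge 2k$. An intersecting family $\FF \subset \binom{[n]}{k}$ has at most $\binom{n-1}{k-1}$ members. If $n > 2k$, only full stars attain this bound.
\end{theorem}

\noindent Mubayi \cite{mub3} proposed replacing the forbidden pair of disjoint sets by the following configuration.

\begin{definition}
A \emph{$d$-cluster} consists of $d$ distinct $k$-sets that have no common element and whose union has at most $2k$ elements. A family is \emph{$d$-cluster-free} if no $d$ of its members form a $d$-cluster.
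\end{definition}

\noindent The $2$-cluster-free families are exactly the intersecting ones. Mubayi conjectured that full stars remain extremal for larger $d$, and Currier completed the proof.

\begin{theorem}[\cite{cur}]\label{cluster}
Let $2 \le d \le k$ and $n \ge dk/(d-1)$. Every $d$-cluster-free family $\FF \subset \binom{[n]}{k}$ satisfies
$$|\FF| \le \binom{n-1}{k-1}.$$
Unless $d = 2$ and $n = 2k$, only full stars attain this bound.
\end{theorem}

\noindent For $n < 2k$ the restriction on the union is vacuous, and the result is due to Frankl \cite{fra76,fra87}. The case $d = 3$, which goes back to a question of Katona, was proved by Frankl and F\"uredi \cite{ff} for $n \ge k^2+3k$ and by Mubayi \cite{mub3} in general. Chen, Liu and Wang \cite{clw} proved the case $d = k$. Large $n$ was treated by Mubayi \cite{mub4} for $d = 4$, and by Mubayi and Ramadurai \cite{mr} and F\"uredi and \"Ozkahya \cite{fo} for all $d$. Keevash and Mubayi \cite{km} handled a range in which $k$ is linear in $n$.

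\medskip
\noindent Later work has concerned related and stronger statements. Currier \cite{cur2} proved the simplex-cluster conjecture of Keevash and Mubayi for most parameters, which gives a second proof of Theorem \ref{cluster} in part of its range. Recent preprints of Huang \cite{huang} and of Wu and Feng \cite{wf} build on that paper to complete the Erd\H{o}s-Chv\'atal simplex conjecture and the simplex-cluster conjecture, respectively. Currier, Gadalova and Ran \cite{cgr} adapt the method of \cite{cur} to vector spaces.

\medskip
\noindent The proof of Theorem \ref{cluster} in \cite{cur} has three components. For $n \ge 2k$, a stronger weighted statement is proved by induction on $d$. The base of the induction is a cross-intersection theorem of Borg \cite{borg}, with its equality cases. For $n < 2k$, Frankl's theorem is quoted, again with its equality case. Our proof needs none of the three. The weighted statement becomes a short corollary, and it holds in the whole range of Theorem \ref{cluster}.

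\begin{theorem}[\cite{cur} for $n \ge 2k$]\label{weighted}
Let $2 \le d \le k$ and $n \ge dk/(d-1)$. Let $\FF^* \subset \FF \subset \binom{[n]}{k}$, and assume that no $d$-cluster in $\FF$ has a member outside $\FF^*$. Then
$$|\FF^*| + \frac{n}{k}|\FF \setminus \FF^*| \le \binom{n}{k}.$$
Unless $d = 2$ and $n = 2k$, equality is possible only when
\begin{enumerate}
\item $\FF$ is a full star and $\FF^* = \emptyset$, or
\item $\FF = \FF^* = \binom{[n]}{k}$.
\end{enumerate}
\end{theorem}

\noindent The idea is to cut a random member $A$ of $\FF$ into $d-1$ random blocks. If every block has the form $A \setminus B$ with $B \in \FF$, we have found a $d$-cluster. When $\FF$ is larger than a full star, EKR shows that a block of size $j \le n-k$ fails to have this form with probability less than $j/k$. The block sizes add up to $k$, so with positive probability no block fails. The hypothesis $n \ge dk/(d-1)$ says precisely that all the blocks can be given size at most $n-k$.

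\medskip
\noindent Several ingredients have precedents. Our clusters are modeled on the $\mathbf{a}$-clusters of \cite{fo}, except that the sets $B \setminus A$ may overlap. The cases $j = 1$ and $j = k$ of Proposition \ref{count} below, summed over $x$, are Currier's bound on the number of $(k-1)$-sets lying in exactly one member \cite{cur} and Borg's inequality, and summing an intersection bound over links is the method of \cite{cur2}. Twice we enlarge a subfamily by all the members through a fixed point; this device is used in \cite[Theorem 2.1]{cgr} to derive Borg's inequality from EKR. Huang \cite{huang} averages over random partitions of the ground set, and our two equality cases end much as his Lemmas 3.1 and 3.5 do. The step that appears to be new is to partition a member into blocks of arbitrary sizes and treat every block with the same estimate.

\section{Proofs of Theorems \ref{cluster} and \ref{weighted}}

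Fix $\FF \subset \binom{[n]}{k}$. Given $A \in \FF$, call a nonempty set $S \subset A$ \emph{rigid in $A$} if there is no $B \in \FF$ with $A \setminus B = S$. Let $p_j(A)$ be the proportion of the $j$-subsets of $A$ that are rigid in $A$. We first show that forbidding clusters forces many rigid sets.

\begin{proposition}\label{union}
Suppose that $\FF$ is $d$-cluster-free, and let $k_1,\dots,k_{d-1}$ be positive integers with sum $k$. Then every $A \in \FF$ satisfies
$$p_{k_1}(A) + \dots + p_{k_{d-1}}(A) \ge 1.$$
\end{proposition}

\begin{proof}
Take a uniformly random ordered partition $(S_1,\dots,S_{d-1})$ of $A$ with $|S_i| = k_i$. The block $S_i$ is rigid with probability $p_{k_i}(A)$, so it suffices to show that there is always a rigid block. If there is none, choose $B_i \in \FF$ with $A \setminus B_i = S_i$ for each $i$. The sets $A,B_1,\dots,B_{d-1}$ are distinct because the blocks are distinct and nonempty. They have no common element because the blocks cover $A$. Since $|B_i \setminus A| = |A \setminus B_i| = k_i$, their union has at most $k + \sum_i k_i = 2k$ elements. They therefore form a $d$-cluster, a contradiction.
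\end{proof}

\noindent Next we bound the number of rigid sets in an arbitrary family. Call the sets in $\binom{[n]}{k} \setminus \FF$ \emph{missing}. For $x \in [n]$, let $\cA_x$ consist of the members of $\FF$ that avoid $x$, and let $\cM_x$ consist of the missing sets that contain $x$. Thus
\begin{equation}\label{size}
|\FF| = \binom{n-1}{k-1} + |\cA_x| - |\cM_x|.
\end{equation}

\begin{proposition}\label{count}
If $x \in [n]$ and $1 \le j \le \min(k,n-k)$, then
$$\sum_{A \in \cA_x} p_j(A) \le \frac{j}{k}\,|\cM_x|.$$
\end{proposition}

\begin{proof}
For each $(k-j)$-set $T \subset [n] \setminus \{x\}$, put
$$\cI(x,T) := \{A \setminus T \,:\, T \subset A \in \FF, \text{ and } x \in A \text{ or } A \setminus T \text{ is rigid in } A\}.$$
This family is intersecting. Indeed, if two of its members $A \setminus T$ and $B \setminus T$ were disjoint, they would equal $A \setminus B$ and $B \setminus A$. Neither would be rigid, so both would contain $x$, which is absurd.

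Let $r(x,T)$ count the sets $A \in \cA_x$ such that $T \subset A$ and $A \setminus T$ is rigid in $A$. Let $m(x,T)$ count the sets in $\cM_x$ that contain $T$. There are $\binom{n-k+j-1}{j-1}$ sets of size $k$ containing $T \cup \{x\}$, so
$$|\cI(x,T)| = \binom{n-k+j-1}{j-1} + r(x,T) - m(x,T).$$
The members of $\cI(x,T)$ are $j$-subsets of $[n] \setminus T$, which has $n-k+j \ge 2j$ elements. Hence Theorem \ref{ekr} gives
\begin{equation}\label{local}
r(x,T) \le m(x,T).
\end{equation}
Summing over $T$, we obtain
$$\binom{k}{j} \sum_{A \in \cA_x} p_j(A) \le \binom{k-1}{k-j}|\cM_x| = \frac{j}{k}\binom{k}{j}|\cM_x|,$$
as required.
\end{proof}

\noindent The bound in Theorem \ref{cluster} follows by comparing the two propositions.

\begin{proof}[Proof of Theorem \ref{cluster}]
The hypotheses give $d-1 \le k \le (d-1)(n-k)$, so we can write $k = k_1 + \dots + k_{d-1}$ with integers $1 \le k_i \le n-k$. For any $x \in [n]$, Propositions \ref{union} and \ref{count} yield
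\begin{equation}\label{chain}
|\cA_x| \le \sum_{i=1}^{d-1} \sum_{A \in \cA_x} p_{k_i}(A) \le \sum_{i=1}^{d-1} \frac{k_i}{k}\,|\cM_x| = |\cM_x|.
\end{equation}
By (\ref{size}), this proves that $|\FF| \le \binom{n-1}{k-1}$.

\medskip
Now let $|\FF| = \binom{n-1}{k-1}$. Theorem \ref{ekr} covers $d = 2$, so assume $d \ge 3$. By moving units from $k_1$ to $k_2$ until $k_1 = 1$ or $k_2 = n-k$, we may arrange that some $k_i$, call it $j$, equals $1$ or $n-k$. By (\ref{size}) we have $|\cA_x| = |\cM_x|$ for every $x$. Equality therefore holds throughout (\ref{chain}), and so (\ref{local}) is an equality for every $(k-j)$-set $T$ and every $x \notin T$.

\medskip
\noindent\emph{Case 1: $j = n-k$.} Suppose that two missing sets $M,M'$ have union $[n]$. Then $T := M \cap M'$ has size $2k-n = k-j$. For any $x \notin T$, equality in (\ref{local}) says that the intersecting family $\cI(x,T)$ has $\binom{2j-1}{j-1} = \frac12\binom{2j}{j}$ members. It thus contains one set from each complementary pair of $j$-subsets of $[n] \setminus T$. In particular it contains $M \setminus T$ or $M' \setminus T$, which is impossible since $M,M' \notin \FF$.

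The complements of the missing sets therefore form an intersecting family of $j$-sets, of size $\binom{n}{k} - \binom{n-1}{k-1} = \binom{n-1}{j-1}$. As $d \ge 3$, we have $j < k$ and hence $n > 2j$. By Theorem \ref{ekr} these complements form a full star, say with center $z$. So the missing sets are exactly the $k$-sets avoiding $z$, and $\FF$ is a full star.

\medskip
\noindent\emph{Case 2: $j = 1$.} A singleton $\{a\}$ is rigid in $A$ exactly when $A$ is the only member of $\FF$ containing $A \setminus \{a\}$. If $M$ is missing and $y \in M$, then $r(y,M \setminus \{y\}) = m(y,M \setminus \{y\}) = 1$, and so
\begin{equation}\label{unique}
M \setminus \{y\} \text{ lies in exactly one member of } \FF.
\end{equation}
Take any $x$ with $\cA_x \neq \emptyset$. Since $|\cA_x| = |\cM_x|$, Proposition \ref{count} provides $A \in \cA_x$ with $p_1(A) \le 1/k$. Choose $z \in A$ so that no singleton other than $\{z\}$ is rigid in $A$.

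Suppose that $\cM_z \neq \emptyset$. Choose $M \in \cM_z$ with $|M \setminus A|$ minimal, and let $y \in M \setminus A$. For each $a \in A \setminus M$, the set $(M \setminus \{y\}) \cup \{a\}$ contains $z$, so it belongs to $\FF$ by minimality. By (\ref{unique}) there is only one such $a$, and $A$ is the only member of $\FF$ containing $M \setminus \{y\} = A \setminus \{a\}$. Then $\{a\}$ is rigid in $A$ although $a \neq z$, a contradiction. Hence $|\cA_z| = |\cM_z| = 0$, and $\FF$ is the full star with center $z$.
\end{proof}

\noindent It remains to deduce the weighted statement.

\begin{proof}[Proof of Theorem \ref{weighted}]
Let $\GG := \FF \setminus \FF^*$, and for $x \in [n]$ let
$$\FF_x := \GG \cup \{A \in \FF^* : x \in A\}.$$
A $d$-cluster in $\FF_x$ would lie in $\FF^*$, so all its members would contain $x$, which is impossible. Applying Theorem \ref{cluster} to each $\FF_x$ gives
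$$k|\FF^*| + n|\GG| = \sum_{x \in [n]} |\FF_x| \le n\binom{n-1}{k-1} = k\binom{n}{k},$$
which is the required inequality.

Suppose that equality holds and $(d,n) \neq (2,2k)$. Then every $\FF_x$ is a full star. If $\GG = \emptyset$, then $\FF = \FF^* = \binom{[n]}{k}$. Otherwise, choose $x$ outside some member of $\GG$. The center $z$ of $\FF_x$ differs from $x$, and $\GG$ includes all the $k$-sets that contain $z$ and avoid $x$. Since $(d-1)(n-k) \ge k > d-1$, we have $n \ge k+2$, so $z$ is the only element common to these sets. Every $\FF_y$ contains $\GG$, and is therefore the full star with center $z$. Hence $\FF = \bigcup_y \FF_y$ and $\GG = \bigcap_y \FF_y$ both equal this star, and $\FF^* = \emptyset$.
\end{proof}

\end{document}
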